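\documentclass[aps,pra,onecolumn,notitlepage]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\ntr}{\operatorname{tr}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Static detection of multi-spin interactions at the Heisenberg limit\\ and its sharp field threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An engineered interaction among $n$ spins is usually accompanied by unknown couplings of lower order.
We study how well it can be measured with control fields that stay constant during each experimental run.
First, we show that an avoided crossing, at which one spin is resonant with the other $n-1$, yields the $n$-local coupling to precision $\eps$ in total evolution time $O(1/\eps)$, for any real lower-order background.
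The required spectral resolution is independent of $n$, and the single-spin fields grow only logarithmically with $1/\eps$.
With product states alone, the time is $O(n^2\ln n/\eps)$.
Second, for Gaussian spurious terms of combined strength $J$ on sufficiently many spins, we find a sharp threshold in the total field $\kappa$.
Detecting a coupling $\eps$ takes time $\Theta(1/\eps)$ for $\kappa>J$.
For $\kappa<J$ it takes time $\Theta(J/\eps^2)$, even with adaptively chosen many-body static control.
\end{abstract}

\maketitle

\textit{Introduction}.---Couplers that generate an interaction $MZ_1\cdots Z_n$ are sought for quantum annealing and analog simulation, and a tunable three-spin version has been demonstrated \cite{Melanson,Menke}.
Such a coupler also produces terms of lower locality, which can be much stronger than $M$.
Bergamaschi \textit{et al.} \cite{Bergamaschi} proposed two ways to tell the contributions apart.
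Their static technique needs a spectral resolution $\sigma_C=O(M/2^n)$, and they argued that every spectroscopic technique pays an exponential price.
Their dynamic technique needs only resolution $O(M)$.
It requires a pulsed coupler and, by a second-order estimate, fields that grow as $1/M$ at fixed spurious terms.

Hamiltonian learning has since addressed related questions.
Fast pulses reach the Heisenberg limit, a total evolution time $O(1/\eps)$ for precision $\eps$ \cite{Huang}.
Shin and Tong \cite{ShinTong} estimate any Pauli coefficient in time $\widetilde O(1/\eps)$ with infrequent pulses, using ancillas and multi-qubit gates; their single-qubit protocols are pulsed and target constant locality.
Static single-spin fields are known to suffice for a constant number of spins \cite{Brahmachari} and, up to logarithms, for geometrically local interactions of constant weight \cite{Prethermal}.
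These static protocols do not give an efficient measurement of a term of weight $n$.
A symmetry-based signature is also available when the dynamics conserves particle number \cite{Zhukas}.

Less is known about how strong a static field must be.
With no control, learning generally takes time $\Omega(1/\eps^2)$ \cite{Dutkiewicz,ZhouGong}, and random-matrix calculations of the Fisher information show a corresponding regime \cite{Pavlov}.
With static control of strength $\kappa$, Brahmachari \textit{et al.} \cite{Brahmachari} proved the bound $\Omega(1/(\kappa\eps+\eps^2))$ for a spin of unit energy.
This leaves Heisenberg scaling possible at every fixed $\kappa>0$.
The recent $\Omega(1/\eps^2)$ bounds for locality testing \cite{Escudero,Allen} concern a nonlocal part of unknown form, and they do not apply to a specified term.

In this work, we give a static technique that measures $M$ at the Heisenberg limit with an $n$-independent resolution and with all lower-order terms unknown.
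We then prove that static control of nonzero strength can fail to give any scaling advantage, and for Gaussian spurious terms we locate the exact field at which the advantage appears.

\textit{Spin system and control model}.---We consider $n\ge2$ spins with
\begin{equation}
H=MP+V,\qquad P=Z_1Z_2\cdots Z_n .
\end{equation}
The background $V$ is unknown and $(n-1)$-local, so each of its Pauli strings contains an identity factor.
We assume that $V$ is a real matrix in the $Z$ basis.
This includes the whole family of $X$- and $Z$-type couplings in Ref.~\cite{Bergamaschi}.
The coupler stays on throughout.

A \textit{static protocol} is a finite sequence of runs.
Each run prepares a state of the $n$ spins, evolves it under $H+K$ with a constant traceless control $K$, and ends in a measurement.
The state, control, duration and measurement may be random and may depend on earlier outcomes.
There are no ancillas.
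The protocol has total time $T$ and total field $\kappa$ if, for every sequence of outcomes, the durations sum to at most $T$ and all controls obey $\|K\|\le\kappa$.
For single-spin fields, $\|K\|$ is the sum of their magnitudes.

\textit{Resonant detection technique}.---We choose positive integers $a_1,\dots,a_{n-1}$ and apply
\begin{equation}\label{eq:K}
K=\frac{N}{\lambda}+bX_n,\qquad N=\frac12\sum_{i=1}^na_iX_i,\qquad a_n=\sum_{i<n}a_i .
\end{equation}
Here $1/\lambda$ sets the field scale and $b$ is a detuning.
The spectrum of $N$ consists of integers, and its kernel is spanned by
\begin{equation}
\ket\alpha=\ket{-\cdots-+},\qquad\ket\beta=\ket{+\cdots+-}.
\end{equation}
These states differ on every spin, so $\bra\alpha H\ket\beta=M$.
Sweeping $b$ therefore traces out an isolated avoided crossing whose gap approaches $2|M|$ at large field.
Melanson \textit{et al.} \cite{Melanson} used this crossing for $n=3$ to extract the coupling from circuit simulations.

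At finite field, products of lower-order terms also connect the two states.
If $\|H\|\le\Lambda$, they shift the gap by $O(\lambda\Lambda^2)$, so suppressing them directly would take fields of order $\Lambda^2/\eps$.
We remove them instead.
The minimal half-gap can be given a measurable sign that makes it an analytic function $\mu(\lambda)$, with $\mu(0)=M$.
We locate the crossing by an adaptive search and extrapolate $\mu$ to $\lambda=0$.
Extrapolation of isolated eigenvalues was used for pulsed control in Ref.~\cite{ShinTong}.
Our weights decay quickly enough that the total time carries no logarithmic overhead.

\begin{theorem}\label{thm:upper}
Let $\|H\|\le\Lambda$, $0<\eps\le\Lambda/2$ and $0<p\le1/3$.
A static protocol with single-spin $X$ fields and single-spin measurements estimates $M$ to within $\eps$, with probability at least $1-p$, using either of the following sets of resources.

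(a) With product and Greenberger--Horne--Zeilinger (GHZ) initial states,
\begin{equation}
T=O\!\left(\frac{\ln(1/p)}{\eps}\right),\qquad\kappa=O\!\left(n\Lambda\ln\frac\Lambda\eps\right).
\end{equation}

(b) With product initial states only,
\begin{equation}
T=O\!\left(\frac{n^2\ln n\,\ln(1/p)}{\eps}\right),\qquad\kappa=O\!\left(n^3\Lambda\ln\frac\Lambda\eps\right).
\end{equation}
All implied constants are absolute.
\end{theorem}

The proof is in Sec.~\ref{sec:upper} of the Supplementary Material.
In case (a), every frequency is needed only to a fixed fraction of $\eps$, and no run is longer than $O(1/\eps)$.
Taking $\eps=|M|/3$ gives a detection technique with resolution $\sigma_C=\Omega(|M|)$ for every $n$, which is the best possible order.
The exponential bound of Ref.~\cite{Bergamaschi} thus does not extend to all spectroscopic techniques.
Its derivation uses nondegenerate perturbation theory, which does not apply at a crossing.

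For spurious terms of size $\delta J\ge|M|$, the dynamic technique of Ref.~\cite{Bergamaschi} asks for a total field well above $2^{n-1}\delta J^2/|M|$.
For the same family $\Lambda\le2^{n+1}\delta J$, so Theorem~\ref{thm:upper} reduces the dependence on $\delta J/|M|$ from linear to logarithmic and controls all orders of perturbation theory.
The gain in field is for weak couplings.
When $\delta J\approx|M|$, our bound exceeds their estimate by a factor polynomial in $n$.

\textit{Field threshold}.---We now ask whether weaker fields could give the same scaling.
Let the spurious terms be random,
\begin{equation}\label{eq:gauss}
V=\sum_QJ_QQ,\qquad J_Q\sim\mathcal N(0,2J^2/4^n)\ \text{independently},
\end{equation}
where $Q$ runs over all real Pauli strings of weight below $n$.
For large $n$ we have $\sum_QJ_Q^2\to J^2$.
The background is drawn once and is the same in all runs.
Let $T_*$ be the least total time in which a static protocol with total field $\kappa$ distinguishes $M=0$ from $M=\eps$.
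We require success probability $2/3$ under each hypothesis, averaged over $V$.

\begin{theorem}\label{thm:threshold}
Fix the ratio $\kappa/J\ne1$.
There are constants $c,C>0$ such that, for $0<\eps\le cJ$ and $n\ge C\ln(J/\eps)$,
\begin{equation}
T_*=\begin{cases}\Theta(J/\eps^2),&\kappa<J,\\ \Theta(1/\eps),&\kappa>J.\end{cases}
\end{equation}
All constants depend only on $\kappa/J$.
The lower bounds allow arbitrary many-body controls, entangled states and joint measurements of the $n$ spins.
The upper bounds use only single-spin $Z$ fields, product states and single-spin measurements.
\end{theorem}

The proof is in Secs.~\ref{sec:avg} and \ref{sec:threshold}.
Its mechanism is the outlier transition of random matrix theory \cite{BBP,Feral}.
Above threshold, a uniform field pulls two known states out of the continuum created by $V$, and Ramsey interferometry between them reveals $M$.
Below threshold, no traceless control can do this.
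Every prepared state then decays into the continuum, and the part that has decayed depends only weakly on $M$, uniformly in time.
A long run is consequently worth no more than a bounded number of short ones.
An entropy argument shows that adaptivity cannot exploit the fixed realization of $V$.

Since $\|H\|\le3J$ with probability close to one, we may take $J=\Lambda/3$.
Then the task of Theorem~\ref{thm:upper} with $p=1/4$ needs time $\Omega(\Lambda/\eps^2)$ whenever $\kappa\le\Lambda/4$, in the same range of $\eps$ and $n$.
The field in Theorem~\ref{thm:upper}(a) is therefore optimal up to a factor $O(n\ln(\Lambda/\eps))$.

\textit{Conclusion}.---Static single-spin fields separate an $n$-local coupling from any real lower-order background at the optimal resolution and total time.
For Gaussian backgrounds on many spins, Heisenberg scaling sets in exactly when the total field exceeds the combined strength of the spurious terms.

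Theorem~\ref{thm:upper} assumes calibrated, tunable $X$ fields, whereas Ref.~\cite{Bergamaschi} holds those fields fixed.
We have not optimized constants or analyzed decoherence, and the sign of $\mu$ relies on $V$ being real.
The lower bound uses mixed Pauli strings, which lie outside the family of Ref.~\cite{Bergamaschi}, and it does not cover pulses or ancillas.
The behavior at $\kappa=J$ and the exact worst-case threshold remain open.

\begin{center}\textbf{\large Supplementary Material}\end{center}

\section{Proof of the detection bound}\label{sec:upper}

Here we prove Theorem~\ref{thm:upper}, in units with $\Lambda=1$.
We take $a_i=1$ for $i<n$ in case (a), and $a_i=n^2+i$ for $i<n$ in case (b).
Throughout, $|\lambda|\le\lambda_0$, where $\lambda_0$ is a sufficiently small absolute constant.

\subsection{The signed gap}

Let $\Pi$ project onto the span of $\ket\alpha$ and $\ket\beta$.
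On this doublet, the Pauli strings $\tau_z=X_n$, $\tau_x=P$ and $\tau_y=iPX_n$ act as Pauli matrices.
Write $H_b=H+bX_n$.
For complex $\lambda$ and complex $|b|\le5$, a Neumann series shows that
\begin{equation}
\Pi'=\frac1{2\pi i}\oint_{|z|=1/2}(z-N-\lambda H_b)^{-1}dz=\Pi+O(\lambda)
\end{equation}
is analytic in $(\lambda,b)$.
Following des Cloizeaux \cite{Cloizeaux}, set $S=\Pi'\Pi(\Pi\Pi'\Pi)^{-1/2}=\Pi+O(\lambda)$, with the inverse taken on the doublet.
For real parameters with $\lambda\ne0$, this is an isometry onto an invariant subspace of $H+K$.
Since $\Pi N=0$, the effective Hamiltonian $S^\dagger(H+K)S$ equals
\begin{equation}
H_{\rm eff}=(\Pi\Pi'\Pi)^{-1/2}\,\Pi H_b\Pi'\Pi\,(\Pi\Pi'\Pi)^{-1/2}=\Pi H_b\Pi+O(\lambda).
\end{equation}
This expression is analytic, including at $\lambda=0$.
For real parameters it is real symmetric, and
\begin{equation}\label{eq:dyn}
e^{-i(H+K)t}\Pi=e^{-iH_{\rm eff}t}\Pi+O(\lambda)\qquad\text{uniformly in }t .
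\end{equation}
We can thus write
\begin{equation}
H_{\rm eff}=E_c+D\tau_z+m\tau_x,\qquad D=b+D_0+O(\lambda),\qquad m=M+O(\lambda),
\end{equation}
with $D_0$ real and $|D_0|,|M|\le1$.
The half-gap is $\Delta(b)=\sqrt{D^2+m^2}$.

\begin{lemma}\label{lem:mu}
There is an analytic function $\mu$ on $|\lambda|\le\lambda_0$ with $|\mu|\le2$ and $\mu(0)=M$.
For each real $\lambda$, the value $\mu$ is real and there is $b_*\in(-2,2)$ such that, for $b\in[-2,2]$,
\begin{equation}\label{eq:convex}
\tfrac12(b-b_*)^2\le\Delta(b)^2-\mu^2\le2(b-b_*)^2,\qquad m(b)=\mu+O(\lambda)\,(|\mu|+|b-b_*|).
\end{equation}
\end{lemma}

\begin{proof}
Primes on $D$ and $m$ denote derivatives in $b$.
Cauchy's estimates give $D'=1+O(\lambda)$ and $m'=O(\lambda)$ on $|b|\le4$.
Hence $DD'+mm'=b+D_0+O(\lambda)$ there, and its derivative is $1+O(\lambda)$ on $|b|\le3$.
By Rouch\'e's theorem it has exactly one zero $b_*$ in $|b+D_0|<1/2$.
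This zero is analytic in $\lambda$ and is real for real $\lambda$.
Define
\begin{equation}
\mu=m\sqrt{1+(m'/D')^2}\quad\text{at }b=b_*.
\end{equation}
Then $\mu=M+O(\lambda)$.
At $b_*$ we have $D=-mm'/D'$, so $\Delta(b_*)^2=\mu^2$.
The function $\Delta^2$ is stationary at $b_*$ and has second derivative $2+O(\lambda)$, which gives the first claim in Eq.~(\ref{eq:convex}).
The second follows from $m'=O(\lambda)$.
\end{proof}

\subsection{Measuring the gap}

We use a variant of robust phase estimation \cite{Kimmel}.

\begin{lemma}\label{lem:freq}
Let $\Delta\ge0$ lie in a known interval of length $O(1)$.
Suppose that $\cos2\Delta t$ can be estimated to within $1/4$, with failure probability $q\le1/2$, in time $O(Bt\ln(1/q))$.
Then $\Delta$ can be estimated to within $\delta$, with failure probability $q$, in time $O(B\delta^{-1}\ln(1/q))$, using only $t=O(1/\delta)$.
\end{lemma}

\begin{proof}
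Let $[\Delta_c-r,\Delta_c+r]\subset[0,\infty)$ be the current interval.
Let $t$ be the largest odd multiple of $\pi/(4\Delta_c)$ not exceeding $\pi/(4r)$.
It exists because $\Delta_c\ge r$, and it satisfies $t\ge\pi/(12r)$.
Then $\cos2\Delta t=\pm\sin(2(\Delta-\Delta_c)t)$ with a known sign, and the argument of the sine lies in $[-\pi/2,\pi/2]$.
If $|\Delta-\Delta_c|\ge r/2$, the sine has modulus at least $\sin(\pi/12)>1/4$.
The sign of the estimate therefore lets us discard an outer quarter of the interval.
Repeat until $r\le\delta$, and allow failure probability $q2^{-j}$ in the $j$th step from the end.
The time is $O\big(B\delta^{-1}\sum_j(3/4)^j(j+\ln(1/q))\big)$.
\end{proof}

In case (a), we prepare the GHZ state $(\ket\alpha+i\ket\beta)/\sqrt2$ and measure $\tau_y$ after time $t$.
The Bloch vector is perpendicular to the precession axis, so by Eq.~(\ref{eq:dyn}) the mean is $\cos2\Delta t+O(\lambda)$.
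Lemma~\ref{lem:freq} applies with $B=1$.

In case (b), let $\ket k$ have its first $k$ spins in $\ket+$ and the rest in $\ket-$, for $0\le k\le n-2$.
A sum of $j$ of the numbers $a_1,\dots,a_{n-1}$ lies in $[jn^2,(j+1)n^2)$, and the first $j$ numbers give the unique smallest such sum.
States with spin $n$ in $\ket+$ have $N\ge0$.
Each $\ket k$ is therefore a nondegenerate eigenvector of $N$.
The projection argument above gives an eigenvector of $H+K$ within $O(\lambda)$ of $\ket k$, with energy $E_k=\bra kN\ket k/\lambda+O(1)$.

The state $(\ket k+\ket{k+1})/\sqrt2$ is a product state, and after time $t'$ it gives $\langle Z_{k+1}\rangle=\cos((E_{k+1}-E_k)t')+O(\lambda)$.
The difference $E_{k+1}-E_k=a_{k+1}/\lambda+O(1)$ has a known sign.
We apply Lemma~\ref{lem:freq} to each of the $n-2$ differences, with accuracy a small multiple of $1/(nt)$.
This determines $(E_{n-2}-E_0)t$ to a small constant in time $O(n^2t\ln(n/q))$.

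Now write $U=e^{-i(H+K)t}$.
Starting from the product state $(\ket0+\ket\alpha)/\sqrt2$, the expectation of $\ket0\bra\alpha$ is $\frac12e^{iE_0t}\bra\alpha U\ket\alpha+O(\lambda)$.
Its real and imaginary parts can be found with single-spin measurements.
The product state $(\ket{n-2}+\ket\beta)/\sqrt2$ gives $\frac12e^{iE_{n-2}t}\bra\beta U\ket\beta$ in the same way.
Since the relative phase is known, we obtain
\begin{equation}
|\bra\alpha U\ket\alpha+\bra\beta U\ket\beta|^2=2+2\cos2\Delta t+O(\lambda)
\end{equation}
to a small constant.
Lemma~\ref{lem:freq} applies with $B=n^2\ln n$.

\subsection{Locating the crossing}

\begin{lemma}\label{lem:search}
For real $\lambda\ne0$, the value $\mu(\lambda)$ can be estimated to within $\eps'$, with failure probability $q\le1/2$, in time $O(B\ln(1/q)/\eps')$.
\end{lemma}

\begin{proof}
Let $\delta_j=2^{2-j}$.
We maintain $b_j\in[-2,2]$ and an estimate $\Delta_j\ge0$ with
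\begin{equation}
\Delta(b_j)\le|\mu|+\delta_j,\qquad|\Delta_j-\Delta(b_j)|\le\delta_j ,
\end{equation}
starting from $b_0=\Delta_0=0$.
By Eq.~(\ref{eq:convex}),
\begin{equation}\label{eq:radius}
(b_j-b_*)^2\le4\delta_j\Delta(b_j)\le R^2:=4\delta_j(\Delta_j+\delta_j)\le4\delta_j(|\mu|+3\delta_j).
\end{equation}
Consider the points $b_j+lR/20$ with integer $|l|\le20$ that lie in $[-2,2]$.
One of them is within $R/20$ of $b_*$, and there $\Delta^2\le\mu^2+R^2/200\le(|\mu|+\delta_j/4)^2$.
We measure $\Delta$ at all these points to within $\delta_j/8$ and keep the point with the smallest estimate.
This establishes the invariant for $j+1$.

We stop at the first $j$ with $\delta_j\le\eps'/11$.
If $\Delta_j\le10\delta_j$, we return zero, since then $|\mu|\le11\delta_j$.
Otherwise $|\mu|>8\delta_j$, so $\Delta(b_j)\le9|\mu|/8$, and Eq.~(\ref{eq:radius}) gives $|b_j-b_*|\le|\mu|$.
By Eq.~(\ref{eq:convex}), $m(b_j)=\mu(1+O(\lambda))$.
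Evolving $\ket\alpha$ for $t=\pi/(4\Delta_j)$ gives
\begin{equation}
\langle\tau_y\rangle=-\frac m\Delta\sin2\Delta t+O(\lambda).
\end{equation}
This has modulus at least $3/4$ and sign opposite to $\mu$.
A majority vote finds the sign, and we return $\pm\Delta_j$, with error at most $2\delta_j$.
Failure probabilities are assigned geometrically from the last stage backward, so the times sum as in Lemma~\ref{lem:freq}.
\end{proof}

\subsection{Removing the higher-order terms}

We use a sampling series with a Gaussian multiplier \cite{Qian}, with an added factor that makes the weights decay uniformly.
Set $L=\lceil\ln(16/\eps)\rceil$, $s=\lambda_0/(2L)$ and
\begin{equation}
\chi(\zeta)=\left(\frac{\sin(\zeta/3)}{\zeta/3}\right)^3e^{-\zeta^2/L}.
\end{equation}
We integrate $\mu(s\zeta)\chi(\zeta)/(\zeta\cos\pi\zeta)$ around the square with corners $L(\pm1\pm i)$, inside which $\mu(s\zeta)$ is analytic.
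For $\zeta=x+iy$ on this square, $|\cos\pi\zeta|\ge e^{\pi|y|}/3$ and $|\chi|\le e^{|y|+(y^2-x^2)/L}$.
Hence $|\chi/\cos\pi\zeta|\le3e^{-L}$ on all four sides.
The residue theorem gives
\begin{equation}
\Big|M-\sum_kw_k\,\mu(sk)\Big|\le8e^{-L}\le\frac\eps2,\qquad w_k=\frac{\chi(k)}{\pi k\sin\pi k},\qquad|w_k|\le\frac9{k^4},
\end{equation}
where $k$ runs over the half-integers $\pm\frac12,\pm\frac32,\dots$ with $|k|<L$.

We estimate $\mu(sk)$ by Lemma~\ref{lem:search}, with accuracy $\eps k^2/200$ and failure probability $p/(10k^2)$.
Since $\sum_kk^{-2}\le\pi^2$, the added error is below $\eps/2$ and the total failure probability is below $p$.
The time is
\begin{equation}
O\Big(\frac B\eps\sum_k\frac{\ln(10k^2/p)}{k^2}\Big)=O\Big(\frac{B\ln(1/p)}\eps\Big).
\end{equation}
Finally, $1/|\lambda|\le4L/\lambda_0$ and $\|N\|=a_n$, so $\kappa=O(a_nL)$.
This proves Theorem~\ref{thm:upper}.

\section{Dynamics under Gaussian spurious terms}\label{sec:avg}

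We now set $J=1$, $d=2^n$ and $T_0=\eps^{-2}$, and write $\ntr=\operatorname{Tr}/d$.
Constants may depend on $\kappa$.
A quantity is called \textit{negligible} if it is $O(\eps^{-c_1}e^{-c_2n})$ for constants $c_1,c_2>0$.
This property survives taking roots and multiplying by powers of $T_0$.
Choosing $C$ large and $c$ small in Theorem~\ref{thm:threshold} makes each negligible quantity below smaller than $\eps^2$.

\subsection{Reduction to the orthogonal ensemble}

Adding the real strings of weight $n$ to Eq.~(\ref{eq:gauss}), with the same variance, gives a matrix $W$ from the Gaussian orthogonal ensemble.
Its entries have variance $(1+\delta_{ij})/d$, and for any fixed matrix $X$,
\begin{equation}\label{eq:wick}
\E[WXW]=\ntr(X)\,I+X^T/d .
\end{equation}
We use three standard facts.

(i) If a real function $f(W)$ is $\ell$-Lipschitz in the Hilbert--Schmidt norm, then $\operatorname{Var}f\le2\ell^2/d$ and $\E e^{u(f-\E f)}\le e^{u^2\ell^2/d}$ for real $u$ \cite{BLM}.

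(ii) $\Pr(\|W\|\ge2+u)\le2e^{-du^2/4}$ for $u>0$ \cite{Davidson}.

(iii) For independent standard Gaussians $\xi_j$ and Hermitian $d\times d$ matrices $A_j$, we have $\E\|\sum_j\xi_jA_j\|\le(2\|\sum_jA_j^2\|\ln2d)^{1/2}$ \cite{Tropp}.

There are at most $3^n$ strings of weight $n$, so (iii) gives $\E\|W-V\|\le(4(3/4)^n\ln2d)^{1/2}$.
Changing the Hamiltonian by $W-V$ changes the outcome distribution of a protocol by at most $T\|W-V\|$ in total variation.
For $T\le T_0$ this is negligible on average, so from now on we replace $V$ by $W$.

\subsection{The averaged state}

Let $A=K+MP$ and $U(t)=e^{-i(A+W)t}$.
Let $A_0$ equal $A$, or be obtained from $A$ by setting a negligible fraction of its eigenvalues to zero.
Define
\begin{equation}
\Phi(\omega)=\omega+\ntr(\omega-A_0)^{-1}.
\end{equation}
For $\operatorname{Im}z>0$, the equation $\Phi(\omega)=z$ has a unique solution $\omega(z)$ in the upper half-plane.
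Moreover, $\hat g(z)=z-\omega(z)$ is the Stieltjes transform $\int(z-E)^{-1}d\nu_0(E)$ of a probability measure supported in $|E|\le2+\|A_0\|$ \cite{Pastur,Biane}.
Put $g(t)=\int e^{-iEt}d\nu_0$.

For real $a$, the function $(\omega(z)-a)^{-1}$ maps the upper half-plane to the lower one, is analytic at infinity, and behaves there as $1/z$.
It is thus also the Stieltjes transform of a compactly supported probability measure.
Let $G(t)$ act on the eigenspace of $A$ with eigenvalue $a$ as the corresponding Fourier transform.
Then $\|G\|\le1$, $G(-t)=G(t)^\dagger$, and the Laplace transform $-i\int_0^\infty e^{izt}G(t)dt$ equals $(z-\hat g(z)-A)^{-1}$.
Inverting it and substituting $z=\Phi(\omega)$ gives
\begin{equation}\label{eq:contour}
G(t)=\frac1{2\pi i}\oint e^{-it\Phi(\omega)}\Phi'(\omega)(\omega-A)^{-1}d\omega,
\end{equation}
on a contour around the spectra of $A$ and $A_0$.
With $*$ denoting convolution on $[0,t]$, the Laplace transform also shows that
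\begin{equation}\label{eq:volterra}
i\dot Y=AY-i\,g*Y+\Sigma\qquad\Longrightarrow\qquad Y=G\,Y(0)-i\,G*\Sigma .
\end{equation}

\begin{lemma}\label{lem:avg}
For $|t|\le T_0$, the norm $\|\E U(t)-G(t)\|$ is negligible.
If $A_0=A$ and $0\le t\le T_0$, then for every unit vector $\psi$ the state $\E[U(t)\psi\psi^\dagger U(t)^\dagger]$ is within negligible trace distance of the density matrix
\begin{equation}\label{eq:rho}
\rho=G(t)\psi\psi^\dagger G(t)^\dagger+\frac{F(t)}d,\qquad
F(t)=\int_0^t\!\!\int_0^tG_\psi(u'-u)\,G(u)G(u')^\dagger\,du\,du',
\end{equation}
where $G_\psi(u)=\psi^\dagger G(u)\psi$.
\end{lemma}

\begin{proof}
We follow the integration-by-parts method used for resolvents in Ref.~\cite{Haagerup}.
With $W'$ an independent copy of $W$, we have $\E[Wf(W)]=\E[W'\partial_{W'}f(W)]$, and $\partial_{W'}U(t)=-i\int_0^tU(t-s)W'U(s)ds$.
Write $G_1=\E U$ and $g_1=\ntr G_1$.
By (i), $\ntr U(u)$ and $\psi^\dagger U(u)\psi$ have standard deviation $O(|u|/\sqrt d)$.
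Equation~(\ref{eq:wick}) then gives, for all $t\ge0$,
\begin{equation}\label{eq:G1}
i\dot G_1=AG_1-i\,g_1*G_1+O\big((t+t^2)/\sqrt d\big).
\end{equation}

Take the Laplace transform on the line $\operatorname{Im}z=\eta:=1/T_0$, and set $\omega_1=z-\hat g_1(z)$.
Since $\hat g_1=\E\ntr(z-A-W)^{-1}$, we have $\operatorname{Im}\omega_1\ge\eta$.
Multiplying by $(\omega_1-A)^{-1}$ and taking the trace gives $\hat g_1=\ntr(\omega_1-A)^{-1}+O(\eta^{-4}/\sqrt d)$.
Replacing $A$ by $A_0$ in this trace costs at most $2/\eta$ times the fraction of changed eigenvalues.
Thus $\hat g_1=\ntr(\omega_1-A_0)^{-1}+\delta$ with $\delta$ negligible, that is, $\Phi(\omega_1)=z-\delta$.
Uniqueness gives $\omega_1=\omega(z-\delta)$, and hence
\begin{equation}
|\hat g_1(z)-\hat g(z)|=|\delta+\hat g(z-\delta)-\hat g(z)|\le|\delta|(1+4/\eta^2).
\end{equation}
Both transforms come from probability measures with bounded second moment, so their difference is also $O(\eta^{-1}|z|^{-2})$.
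The integral along the line of the smaller of these two bounds is negligible.
Laplace inversion, with $e^{\eta t}\le e$, shows that $g_1-g$ is negligible on $[0,T_0]$.
Equations~(\ref{eq:G1}) and (\ref{eq:volterra}) now give the first claim.

For the second claim, let $\phi(t)=U(t)\psi$ and $Y(t,t')=\E[\phi(t)\phi(t')^\dagger]$.
Integration by parts gives
\begin{align}
i\partial_tY=AY&-i\int_0^t\E\big[W'U(t-s)W'\phi(s)\phi(t')^\dagger\big]ds\nonumber\\
&+i\int_0^{t'}\E\big[W'\phi(t)\phi(s')^\dagger W'U(t'-s')^\dagger\big]ds'.
\end{align}
In each integrand, the transposed term of Eq.~(\ref{eq:wick}) has trace norm at most $1/d$.
The other terms contain the scalars $\ntr U(t-s)$ and $\phi(s')^\dagger\phi(t)=\psi^\dagger U(t-s')\psi$.
We replace these by their means and use the first claim.
Up to a negligible error in trace norm,
\begin{equation}
i\partial_tY=AY-i\,g*Y+\frac id\int_0^{t'}G_\psi(t-s')G(t'-s')^\dagger ds',\qquad Y(0,t')=\psi\psi^\dagger G(t')^\dagger .
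\end{equation}
Equation~(\ref{eq:volterra}) at $t'=t$ yields Eq.~(\ref{eq:rho}).

It remains to check that $\rho$ is a state.
We have $G_\psi(u)=\int e^{-iEu}d\nu(E)$ for a probability measure $\nu$, so
\begin{equation}\label{eq:Fpos}
F(t)=\int\Big(\int_0^te^{iEu}G(u)du\Big)\Big(\int_0^te^{iEu}G(u)du\Big)^\dagger d\nu(E)\ge0 .
\end{equation}
Tensoring $A$ with an identity, and $\psi$ with a unit vector, leaves $\operatorname{Tr}\rho$ unchanged and makes the errors above arbitrarily small.
Hence $\operatorname{Tr}\rho=1$.
\end{proof}

\subsection{Decay below threshold}

\begin{lemma}\label{lem:contour}
Fix $k<1$, and let $A_0$ be traceless with $\|A_0\|\le k$.
The set $\Gamma=\{\omega:\ntr|\omega-A_0|^{-2}=1\}$ is a smooth closed curve around $[-k,k]$, at distance at least $1-k$ from it, and contained in $|\omega|\le1+k$.
On $\Gamma$, the function $\Phi$ is real and $|\Phi|\le3$.
If $f$ and its derivative are bounded on $\Gamma$, then
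\begin{equation}\label{eq:vdc}
\oint_\Gamma e^{-it\Phi(\omega)}f(\omega)\,d\omega=O(|t|^{-1/2}),
\end{equation}
with a constant that depends only on $k$ and the bounds on $f$.
\end{lemma}

\begin{proof}
Write $\omega=x+iy$ and $q(\omega)=\ntr|\omega-A_0|^{-2}$.
Convexity of $a\mapsto|\omega-a|$ on $[-k,k]$, together with $\ntr A_0=0$, gives
\begin{equation}
\ntr|\omega-A_0|\le\tfrac12\big(|\omega-k|+|\omega+k|\big).
\end{equation}
By Jensen's inequality, $q>1$ inside the ellipse with foci $\pm k$ and semimajor axis $1$.
This is the step that fixes the threshold, and it gives the distance bound.
Also $q<1$ for $|\omega|>1+k$.

The function $q$ decreases in $|y|$, and it decreases in $|x|$ for $|x|>k$.
Hence $\Gamma$ is a single closed curve that meets the real axis at two points $x_\pm$.
On $\Gamma$, Jensen's inequality gives $\ntr|\omega-A_0|^{-j}\ge1$ for $j=3,4$.
Therefore $|\partial_yq|\ge2|y|$, and $|\partial_xq|\ge2(|x|-k)$ for $|x|>k$.
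Outside the ellipse, either $|x|\ge(1+k)/2$ or $|y|$ is bounded below.
All derivatives of $q$ are bounded on $\Gamma$ by the distance bound.
So $\Gamma$ consists of four graphs whose lengths and derivatives are bounded in terms of $k$.

On $\Gamma$ we have $\operatorname{Im}\Phi=y(1-q)=0$ and $|\Phi|\le|\omega|+\sqrt q\le3$.
Furthermore,
\begin{equation}
\operatorname{Re}\Phi'=2y^2\ntr|\omega-A_0|^{-4}\ge2y^2,\qquad\Phi'(x_\pm)=0,\qquad|\Phi''(x_\pm)|=2\ntr|x_\pm-A_0|^{-3}\ge2 .
\end{equation}
As a function of arc length, the phase thus has second derivative of modulus at least $1$ on arcs of fixed length around $x_\pm$.
Van der Corput's lemma \cite{Stein} bounds their contribution by $O(|t|^{-1/2})$.
Elsewhere the first derivative is bounded away from zero, and one integration by parts gives $O(|t|^{-1})$.
\end{proof}

\begin{lemma}\label{lem:fid}
Let $\kappa<1$ and $\eps\le(1-\kappa)/2$.
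There is a constant $t_0\ge1$ such that, for all $t\ge t_0$, all $\psi$ and all traceless $K$ with $\|K\|\le\kappa$, the states~(\ref{eq:rho}) for $M=0$ and $M=\eps$ have root fidelity $1-O(\eps^2)$.
\end{lemma}

\begin{proof}
For $M\in[0,\eps]$, the matrix $A_0=A=K+MP$ is traceless with norm at most $k=(1+\kappa)/2$.
We move the contour in Eq.~(\ref{eq:contour}) to $\Gamma$ and integrate by parts:
\begin{equation}
G(t)=\frac1{2\pi t}\oint_\Gamma e^{-it\Phi(\omega)}(\omega-A)^{-2}d\omega .
\end{equation}
By Cauchy's theorem, the contour may be held fixed when differentiating in $M$.
The derivative of the exponential brings down one factor of $t$.
We apply Eq.~(\ref{eq:vdc}) to matrix elements between unit vectors for $|t|\ge1$, and use Eq.~(\ref{eq:contour}) directly for $|t|<1$.
This gives
\begin{equation}
\|G(t)\|=O\big((1+|t|)^{-3/2}\big),\qquad\|\partial_MG(t)\|=O(1).
\end{equation}
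The integrand of $F$ has three factors, with arguments $u$, $u'$ and $u'-u$.
Any two of these can serve as integration variables, so uniformly in $t$,
\begin{equation}
\|\partial_MF(t)\|\le3\sup_u\|\partial_MG(u)\|\Big(\int_{\mathbb R}\|G(u)\|du\Big)^2=O(1).
\end{equation}

Next we bound $F$ from below.
By Eq.~(\ref{eq:Fpos}) and the decay of $G$,
\begin{equation}
F(t)=\int|\omega(E+i0)-A|^{-2}d\nu(E)+O(t^{-1/2}).
\end{equation}
Equation~(\ref{eq:contour}) on $\Gamma$ contains only frequencies in $[-3,3]$, so $\nu$ is supported there.
For $\operatorname{Im}z>0$, the identity $\operatorname{Im}z=(1-q)\operatorname{Im}\omega$ gives $|\hat g|^2\le q<1$.
Hence $\|\omega(E+i0)-A\|\le5$ on the support of $\nu$.
It follows that $F(t)\ge1/50$ for $t$ beyond a constant $t_0$.

The matrix square root is Lipschitz in operator norm on matrices bounded below by $1/50$.
Thus both $G$ and $\sqrt F$ change by $O(\eps)$ between $M=0$ and $M=\eps$.
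The same then holds for the unit vector
\begin{equation}
G\psi\otimes\ket0+d^{-1/2}\sum_{j=1}^d\sqrt F\ket j\otimes\ket j ,
\end{equation}
which purifies $\rho$ with a reference system of dimension $d+1$.
Uhlmann's theorem completes the proof.
\end{proof}

\section{Proof of the field threshold}\label{sec:threshold}

\subsection{Lower bounds}

The bound $T_*=\Omega(1/\eps)$ holds for every $\kappa$, because the two hypotheses give outcome distributions within total variation distance $\eps T$.
Now let $\kappa<1$ and $T\le T_0$.

We use the following chain rule.
Suppose that in run $j$ the two conditional outcome distributions have overlap $\sum_o\sqrt{p_op'_o}\ge1-x_j$, and that $\sum_jx_j\le x$ along every history.
By induction on the runs, the complete records have overlap at least $1-x$.
Their total variation distance is then at most $\sqrt{2x}$.
The overlap in a single run is at least the root fidelity of the measured states.

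\textit{Short runs}.---By (ii), $\|W+MP\|\le3$ except with negligible probability.
Replace each run shorter than $\tau=10^{-6}/T_0$ by a classical simulation with $H=0$.
Such a run has $x_j\le9t_j^2/2$, so the record changes by at most $3\sqrt{\tau T_0}=0.003$ under each hypothesis.
At most $N_r=10^6T_0^2$ physical runs remain.

\textit{Adaptivity}.---Fix $M$.
We bound the effect of adaptivity by mutual information, as in adaptive data analysis \cite{Russo}.
Let $\mathcal R$ be the record before a physical run, including all random choices.
Let $D_{\mathcal R}$ be the relative entropy of the posterior distribution of $W$ with respect to its prior.
By Holevo's bound, each run conveys at most $\ln d$ nats about $W$, conditioned on the past.
Hence $\E D_{\mathcal R}\le N_r\ln d$.

Given $\mathcal R$, the settings of the run are fixed.
For any operator $0\le O\le1$, the function $f(W)=\phi(t)^\dagger O\phi(t)$ is $t$-Lipschitz.
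The Donsker--Varadhan inequality and (i) give $u(\E[f|\mathcal R]-\E f)\le D_{\mathcal R}+u^2t^2/d$ for all real $u$, where $\E f$ is the prior mean at these settings.
Optimizing over $u$,
\begin{equation}
\big|\E[f|\mathcal R]-\E f\big|\le2t\sqrt{D_{\mathcal R}/d}.
\end{equation}
The output state averaged over the posterior is thus within this trace distance of the output state averaged over the prior.
Replacing one by the other in all runs changes the record by at most $2N_rT_0\sqrt{N_r\ln d/d}$, which is negligible.

\textit{Information per run}.---By Lemma~\ref{lem:avg}, we may further replace the output of each run with $t\ge t_0$ by the state~(\ref{eq:rho}), at negligible total cost.
For these runs, Lemma~\ref{lem:fid} gives $x_j=O(\eps^2)=O(\eps^2t_j)$.
For a run with $t<t_0$, the output vectors under the two hypotheses differ by at most $\eps t$ for each $W$.
Joint concavity of the root fidelity gives $x_j\le\eps^2t_j^2/2=O(\eps^2t_j)$.

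By the chain rule, the records of the original protocol under the two hypotheses are within total variation distance $0.01+O(\eps\sqrt T)$.
Success probability $2/3$ requires a distance of at least $1/3$.
Hence $T_*=\Omega(\eps^{-2})$.

\subsection{Upper bounds}

Both protocols start from $\psi=\ket+\ket{0\cdots0}=(v_++v_-)/\sqrt2$, where $v_+=\ket{00\cdots0}$ and $v_-=\ket{10\cdots0}$ in the $Z$ basis.

For $\kappa<1$ we take $K=0$ and measure $Y_1$ after a small constant time $t$.
Conjugation by $X_1$ preserves $\psi$ and the distribution of $W$, and it reverses $Y_1$.
At $M=0$ the expectation $\langle Y_1\rangle$ therefore has mean zero over $W$.
By (i), it is negligible except with negligible probability.
When $\|W\|+\eps\le3$, we have for $M\in[0,\eps]$ that
\begin{equation}
\partial_M\langle Y_1\rangle=t\,\psi^\dagger i[P,Y_1]\psi+O(t^2)=2t+O(t^2)\ge t .
\end{equation}
So $O(\eps^{-2})$ runs separate the hypotheses.

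For $\kappa>1$ we take
\begin{equation}
K=\frac\kappa{n-1}\sum_{i=2}^nZ_i .
\end{equation}
Then $v_\pm$ are eigenvectors of $A$ with eigenvalues $a_\pm=\kappa\pm M$.
Let $\gamma=\min(\kappa-1,1)/4$ and $\eps\le\gamma/2$.
Form $A_0$ by setting all eigenvalues of $A$ outside $[-\gamma,\gamma]$ to zero.
By Hoeffding's inequality, their fraction is at most $2e^{-(n-1)\gamma^2/(8\kappa^2)}$, which is negligible.
The spectrum of $A$ is symmetric about zero, as one sees by flipping spins $2,\dots,n$ and, if needed, spin $1$.
Hence $A_0$ is traceless, and Lemma~\ref{lem:contour} applies with $k=\gamma$.

The points $a_\pm\ge1+2\gamma$ lie outside $\Gamma$.
Shrinking the contour in Eq.~(\ref{eq:contour}) to $\Gamma$ picks up a residue, and Eq.~(\ref{eq:vdc}) bounds the remainder:
\begin{equation}
G(t)v_\pm=\Big[\Phi'(a_\pm)e^{-it\Phi(a_\pm)}+O(t^{-1/2})\Big]v_\pm .
\end{equation}
For real $a\ge1+2\gamma$ we have $w\le\Phi'(a)\le1$, where $w=1-(1+\gamma)^{-2}>0$.
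Under the hypothesis $M=\eps$, the known frequency $\Omega_\eps=\Phi(a_+)-\Phi(a_-)$ thus lies in $[2w\eps,2\eps]$.
We evolve for $t=\pi/\Omega_\eps=\Theta(1/\eps)$, and then measure $X_1,Z_2,\dots,Z_n$.

Consider the amplitude for the outcome $\ket-\ket{0\cdots0}=(v_+-v_-)/\sqrt2$.
By Lemma~\ref{lem:avg} and (i), except with negligible probability it equals $\frac12(v_+^\dagger Gv_+-v_-^\dagger Gv_-)$ up to a negligible error.
For $M=0$ this expression vanishes, because $a_+=a_-$.
For $M=\eps$ the two residues have opposite phases, so its modulus is at least $w-O(\sqrt\eps)$.
We perform $O(w^{-2})$ runs and report a coupling if this outcome occurs at least once.
The total time is $O(1/\eps)$, which completes the proof of Theorem~\ref{thm:threshold}.

\end{document}
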